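\documentclass{article}

\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cL}{\mathbf c_L}
\newcommand{\cR}{\mathbf c_R}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\suf}{\succcurlyeq}

\title{On left and right cycling in Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An element of a Garside group has two ultra summit graphs, one coming from left normal forms and one from right normal forms. Gonz\'alez-Meneses and Gebhardt proved that for a rigid braid of canonical length greater than one the two graphs agree up to reversal of arrows, and they conjectured the same for all elements of Artin-Tits groups of spherical type. We prove this conjecture, for every element of every Garside group. The reason is that left and right cycling lift to adjoint maps of the group, seen as a lattice. The argument also applies to cyclic sliding, and it shows that every conjugacy class contains as many left rigid as right rigid elements.

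We also extend the theorem of the same authors on the surjectivity of cycling to a larger family of Garside structures, which contains the Birman-Ko-Lee structure and the dual structures of all Artin-Tits groups of spherical type. Finally, we exhibit a Garside structure on the 3-strand braid group for which cycling is not surjective.
\end{abstract}

\section{Introduction}

The algorithms for the conjugacy problem in braid groups, and more generally in Garside groups~\cite{DP}, work by computing a finite subset of the conjugacy class of an element $x$. Successively smaller subsets have been used: the super summit set $SSS(x)$~\cite{EM}, the ultra summit set~\cite{Gebhardt} and the set of sliding circuits~\cite{GG1,GG2}. The last two consist of the periodic points in $SSS(x)$ of two special conjugations, called {\it cycling} and {\it cyclic sliding}. The size of these sets governs the cost of the algorithms, so it also matters for the cryptosystems based on conjugacy of braids~\cite{AAG,KL}.

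Both operations depend on a choice, since every element has a left and a right normal form. Thus there are two cyclings $\cL$ and $\cR$, and two ultra summit sets $USS_L(x)$ and $USS_R(x)$. These are the vertex sets of directed graphs $USG_L(x)$ and $USG_R(x)$, whose arrows are the conjugations $y\mapsto s^{-1}ys$, respectively $y\mapsto sys^{-1}$, by simple elements $s$. Can one of these graphs be much smaller than the other?

Gonz\'alez-Meneses and Gebhardt~\cite{GMG} studied this question for {\it rigid} braids of canonical length greater than one. Using the Nielsen-Thurston classification, they showed that such a braid has both left rigid and right rigid conjugates. They went on to show that $USG_L(x)$ is isomorphic to $USG_R(x)^{op}$, the graph obtained from $USG_R(x)$ by reversing its arrows. In the abstract of~\cite{GMG} they conjectured that this isomorphism exists for all elements of braid groups and of Artin-Tits groups of spherical type. To our knowledge the conjecture has remained open, even as a statement about the number of vertices. Our main result proves it, with no condition on the Garside group.

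\begin{theorem}\label{T:USG}
Let $x$ be any element of a Garside group. Then $USG_L(x)$ and $USG_R(x)^{op}$ are isomorphic. For every large enough $t$ there is an isomorphism which is given on vertices by $\cR^t$, with inverse $\cL^t$. It preserves minimal arrows and the colours of arrows, and it conjugates the permutation $\cL$ of $USS_L(x)$ to the permutation $\cR^{-1}$ of $USS_R(x)$.
\end{theorem}

Minimal arrows and colours are recalled in Section~\ref{S:background}. The symmetry is in fact present after any number of cyclings, and not only in the limit.

\begin{theorem}\label{T:steps}
Let $x$ be any element of a Garside group. For every $t\geq 0$, the map
$$
\cR^t:\ \cL^t(SSS(x))\longrightarrow \cR^t(SSS(x))
$$
is a bijection, with inverse $\cL^t$. Moreover, the least $t$ such that $\cL^t(SSS(x))=USS_L(x)$ equals the least $t$ such that $\cR^t(SSS(x))=USS_R(x)$.
\end{theorem}

Cyclic sliding was introduced after~\cite{GMG}, and the same question arises for its left and right versions $\mathfrak s_L$, $\mathfrak s_R$ and for the sets of sliding circuits $SC_L(x)$, $SC_R(x)$. The answer is the same. As a consequence, the result of~\cite{GMG} on rigid conjugates holds in all Garside groups and for all canonical lengths.

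\begin{theorem}\label{T:sliding}
Theorems~\ref{T:USG} and~\ref{T:steps} remain true if cycling is replaced by cyclic sliding, and ultra summit sets by sets of sliding circuits. Moreover, every element of a Garside group has the same number of left rigid conjugates as of right rigid conjugates.
\end{theorem}

The other subject of~\cite{GMG} is the {\bf cycling problem} from~\cite{KL}, which consists of finding a preimage of a given element under $\cL^t$. Maffre~\cite{Maffre} solved it for $t=1$. In~\cite{GMG} it is proved that $\cL$ is surjective in the so-called {\it atom-friendly} Garside groups, so that in these groups Maffre's solution can be iterated. The classical structures of Artin-Tits groups of spherical type are atom-friendly, but the Birman-Ko-Lee structure~\cite{BKL} of the braid group $B_n$ is not, for any $n\geq 3$. We will say that a Garside structure, with Garside element $\Delta$, is {\bf atom-complemented} if for every simple element $s$ there is an element $d$, which is the least common multiple of a (possibly empty) set of atoms, such that $s\wedge d=1$ and $s\vee d=\Delta$.

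\begin{theorem}\label{T:surjective}
Left cycling is surjective for every atom-complemented Garside structure. This includes the atom-friendly structures, the Birman-Ko-Lee structures, and the dual structures of all Artin-Tits groups of spherical type. On the other hand, $B_3$ has a Garside structure for which left cycling is not surjective.
\end{theorem}

All these results come from one observation. If one keeps track of conjugating elements, left and right cycling become two order preserving maps of the group, and these maps form a Galois connection~\cite{Ore}. This has close precedents in the {\it transport} and {\it pullback} of Gebhardt~\cite{Gebhardt}. Zheng~\cite[Section 4]{Zheng} wrote the transport along his general cyclings as a greatest common divisor, wrote the pullback as a least common multiple, and proved that they are adjoint up to a condition on infima. Gebhardt and Gonz\'alez-Meneses~\cite{GG2} computed the pullback for cyclic sliding in terms of right cyclic sliding. In those papers the pullback is truncated from below, and it serves to compute minimal arrows. What we add is that, without the truncation, the adjoint of each left operation is exactly the corresponding right operation, so that the formal properties of Galois connections compare the two sides. We do not obtain new bounds for the size of the sets involved, nor for the integer $t$ in Theorem~\ref{T:USG}.

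Section~\ref{S:background} fixes the notation, and the adjunction is established in Section~\ref{S:adjoint}. Theorems~\ref{T:USG}, \ref{T:steps} and~\ref{T:sliding} are proved in Section~\ref{S:graphs}, and Theorem~\ref{T:surjective} in Section~\ref{S:surjective}. The last two sections can be read independently.

\section{Background on Garside groups}\label{S:background}

The material in this section is standard, and can be found in~\cite{BGG1,GG1,GG2}. Given a group $G$ and a submonoid $P$ with $P\cap P^{-1}=\{1\}$, we write $a\pre b$ if $a^{-1}b\in P$ (the {\bf prefix} order), and $a\suf b$ if $ab^{-1}\in P$ (the {\bf suffix} order). A {\bf Garside structure} on $G$ consists of such a monoid $P$ and an element $\Delta\in P$, satisfying the following conditions:
\begin{enumerate}
\item The order $\pre$ is a lattice order. We denote its gcd by $\wedge$ and its lcm by $\vee$.
\item The set $\{s;\ 1\pre s\pre\Delta\}$ of {\bf simple} elements is finite and generates $G$.
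\item The automorphism $\tau(g)=\Delta^{-1}g\Delta$ satisfies $\tau(P)=P$.
\item For each element of $P$, the number of factors in its decompositions as a product of elements of $P\setminus\{1\}$ is bounded.
\end{enumerate}
A {\bf Garside group} will always come with a fixed Garside structure. The {\bf atoms} are the minimal elements of $P\setminus\{1\}$ for $\pre$. They are simple, and every element of $P\setminus\{1\}$ has an atom as a prefix. The simple elements are also the elements $s$ with $\Delta\suf s\suf 1$, so $\partial(s)=s^{-1}\Delta$ is simple if $s$ is.

We will use constantly that, for all $z\in G$ and $k\in\mathbb Z$, {\it the map $g\mapsto zg\Delta^k$ is an automorphism of the lattice $(G,\pre)$}. Also, $a\pre b$ is equivalent to $a^{-1}\suf b^{-1}$. Hence $\suf$ is a lattice order too, and its gcd $\wedge_R$ satisfies
\begin{equation}\label{E:inverse}
(a_1\wedge_R\cdots\wedge_R a_n)^{-1}=a_1^{-1}\vee\cdots\vee a_n^{-1}.
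\end{equation}

The {\bf infimum} $\inf(y)$ and the {\bf supremum} $\sup(y)$ of $y\in G$ are the largest $p$ and the smallest $q$ such that $\Delta^p\pre y\pre\Delta^q$, and its {\bf canonical length} is $\ell(y)=\sup(y)-\inf(y)$. One has $\inf(y^{-1})=-\sup(y)$. Writing $x^g=g^{-1}xg$, the definition gives
\begin{equation}\label{E:infsup}
\inf(x^g)\geq p\iff g\pre xg\Delta^{-p},\qquad\qquad \sup(x^g)\leq q\iff xg\Delta^{-q}\pre g.
\end{equation}
The {\bf super summit set} $SSS(x)$ consists of the conjugates of $x$ having both maximal infimum and minimal supremum in the conjugacy class. It is finite and nonempty~\cite{EM,Picantin}.

\begin{definition}
Let $y\in G$, with $p=\inf(y)$ and $q=\sup(y)$. Its left and right {\bf initial factors}, its {\bf preferred prefix} and its {\bf preferred suffix} are
\begin{align*}
\iota_L(y)&=\Delta\wedge y\Delta^{-p}, & \iota_R(y)&=\Delta\wedge_R\Delta^{-p}y,\\
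\mathfrak p_L(y)&=\Delta\wedge y\Delta^{-p}\wedge y^{-1}\Delta^{q}, &
\mathfrak p_R(y)&=\Delta\wedge_R\Delta^{-p}y\wedge_R\Delta^qy^{-1}.
\end{align*}
The left and right {\bf cyclings} and {\bf cyclic slidings} of $y$ are
$$
\cL(y)=y^{\iota_L(y)},\qquad \cR(y)=y^{\iota_R(y)^{-1}},\qquad
\mathfrak s_L(y)=y^{\mathfrak p_L(y)},\qquad \mathfrak s_R(y)=y^{\mathfrak p_R(y)^{-1}}.
$$
We call $y$ {\bf left rigid} if $\mathfrak p_L(y)=1$, and {\bf right rigid} if $\mathfrak p_R(y)=1$.
\end{definition}

In terms of the left normal form $y=\Delta^py_1\cdots y_r$, with $r>0$, one has $\iota_L(y)=\tau^{-p}(y_1)$, so $\cL$ is the usual cycling. We will not need normal forms in the proofs. As in~\cite{GG2}, the powers of $\Delta$ count as rigid. They are excluded in~\cite{GMG}, but this makes no difference in Theorem~\ref{T:sliding}, as they are rigid on both sides.

The sets $USS_L(x)$, $USS_R(x)$, $SC_L(x)$ and $SC_R(x)$ are the sets of periodic points in $SSS(x)$ of $\cL$, $\cR$, $\mathfrak s_L$ and $\mathfrak s_R$, respectively. It is shown in~\cite{GG1} that every conjugate of $x$ which is periodic under $\mathfrak s_L$ lies in $SSS(x)$. Passing to the opposite group, the same holds for $\mathfrak s_R$. In particular, all left or right rigid conjugates of $x$ belong to $SSS(x)$.

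\begin{definition}
Given $V\subset SSS(x)$, let $\Gamma(V)$ be the directed graph with vertex set $V$ having one arrow from $y$ to $y^s$, labeled $s$, for each $y\in V$ and each simple $s$ with $y^s\in V$. This arrow is {\bf minimal} if $s\neq 1$ and there is no $u$ with $1\prec u\prec s$ and $y^u\in V$. Following~{\rm\cite{BGG2}}, it is {\bf black} if $s\pre\iota_L(y)$, and {\bf grey} if $s\pre\iota_L(y^{-1})$.
\end{definition}

With this notation, the graphs compared in~\cite{GMG} are
$$
USG_L(x)=\Gamma(USS_L(x)),\qquad\qquad USG_R(x)^{op}=\Gamma(USS_R(x)).
$$
In~\cite{GMG} the colours in the second graph are defined by the conditions $\iota_R(y^s)\suf s$ and $\iota_R((y^s)^{-1})\suf s$. These agree with the above ones. Indeed, if $s$ is simple and $\inf(y)=\inf(y^s)=p$, then
$$
\iota_R(y^s)\suf s\iff \Delta^{-p}s^{-1}y\in P\iff s^{-1}y\Delta^{-p}\in P\iff s\pre\iota_L(y),
$$
and the same applies to $y^{-1}$.

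\section{Left and right operations are adjoint}\label{S:adjoint}

We will treat cycling and cyclic sliding at the same time, as instances of the following construction. It also contains the general cyclings $y\mapsto y^{y\wedge\Delta^k}$ of~\cite{Zheng}.

\begin{definition}\label{D:operations}
Let $A$ be a finite nonempty subset of $\mathbb Z^2$. For $y\in G$, let $\pi_L(y)$ be the gcd for $\pre$ of the elements $y^m\Delta^k$ with $(m,k)\in A$, and let $\pi_R(y)$ be the gcd for $\suf$ of the elements $\Delta^ky^m$ with $(m,k)\in A$. The {\bf left and right operations} associated to $A$ are
$$
f_L(y)=y^{\pi_L(y)},\qquad\qquad f_R(y)=y^{\pi_R(y)^{-1}}.
$$
\end{definition}

If $A=\{(0,1),(1,-p)\}$, these operations coincide with $\cL$ and $\cR$ on the elements of infimum $p$. If $A=\{(0,1),(1,-p),(-1,q)\}$, they coincide with $\mathfrak s_L$ and $\mathfrak s_R$ on the elements of infimum $p$ and supremum $q$.

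From now on we fix $A$ and $x\in G$, and we denote by $Z(x)$ the centralizer of $x$. We define $\lambda,\rho:G\to G$ by
$$
\lambda(g)=g\,\pi_L(x^g),\qquad\qquad \rho(g)=g\,\pi_R(x^g)^{-1}.
$$
These maps lift $f_L$ and $f_R$ to conjugating elements, in the sense that
\begin{equation}\label{E:lift}
x^{\lambda^t(g)}=f_L^t(x^g),\qquad\qquad x^{\rho^t(g)}=f_R^t(x^g)\qquad\qquad (t\geq 0).
\end{equation}

\begin{lemma}\label{L:formulas}
For every $g\in G$,
$$
\lambda(g)=\bigwedge_{(m,k)\in A}x^mg\Delta^k,\qquad\qquad
\rho(g)=\bigvee_{(m,k)\in A}x^{-m}g\Delta^{-k}.
$$
In particular, $\lambda$ and $\rho$ preserve $\pre$, and they commute with the maps $g\mapsto zg\Delta^j$ for all $z\in Z(x)$ and $j\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $y=x^g$, so that $gy^m=x^mg$ for all $m$. By definition $\pi_L(y)=\bigwedge y^m\Delta^k$, and by~(\ref{E:inverse}) one has $\pi_R(y)^{-1}=\bigvee y^{-m}\Delta^{-k}$. Multiplying on the left by $g$ gives the two formulas. Each map $g\mapsto x^{\pm m}g\Delta^{\pm k}$ preserves $\pre$ and commutes with the lattice automorphism $g\mapsto zg\Delta^j$, which implies the last sentence.
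\end{proof}

\begin{corollary}\label{C:infsup}
Neither $f_L$ nor $f_R$ decreases the infimum or increases the supremum of an element. Hence both send $SSS(x)$ to itself.
\end{corollary}

\begin{proof}
As $x\in Z(x)$, Lemma~\ref{L:formulas} shows that $g\pre xg\Delta^{-p}$ implies $\lambda(g)\pre x\lambda(g)\Delta^{-p}$, and that $xg\Delta^{-q}\pre g$ implies $x\lambda(g)\Delta^{-q}\pre\lambda(g)$. The same holds for $\rho$. Since $x$ is arbitrary, the result follows from~(\ref{E:infsup}) and~(\ref{E:lift}).
\end{proof}

Although $\rho$ was defined using suffixes, Lemma~\ref{L:formulas} expresses it in terms of the prefix order. This allows us to compare it with $\lambda$.

\begin{proposition}\label{P:adjoint}
For all $g,h\in G$ and $t\geq 0$, one has
$$
\rho^t(h)\pre g\iff h\pre\lambda^t(g).
$$
Consequently, $h\pre\lambda^t\rho^t(h)$ and $\rho^t\lambda^t(g)\pre g$, and
$$
\lambda^t\rho^t\lambda^t=\lambda^t,\qquad\qquad \rho^t\lambda^t\rho^t=\rho^t.
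$$
\end{proposition}

\begin{proof}
By Lemma~\ref{L:formulas}, $\rho(h)\pre g$ means that $x^{-m}h\Delta^{-k}\pre g$ for all $(m,k)\in A$. This is equivalent to $h\pre x^mg\Delta^k$ for all $(m,k)\in A$, that is, to $h\pre\lambda(g)$. The equivalence for all $t$ follows by induction.

The rest is the usual argument for Galois connections. Taking $g=\rho^t(h)$, or $h=\lambda^t(g)$, we obtain the two inequalities. The first one, for $h=\lambda^t(g)$, reads $\lambda^t(g)\pre\lambda^t\rho^t\lambda^t(g)$, while applying $\lambda^t$ to the second one gives $\lambda^t\rho^t\lambda^t(g)\pre\lambda^t(g)$. Similarly, the second one for $g=\rho^t(h)$ reads $\rho^t\lambda^t\rho^t(h)\pre\rho^t(h)$, and applying $\rho^t$ to the first one gives the opposite inequality.
\end{proof}

\section{Left and right graphs are opposite}\label{S:graphs}

\subsection{An isomorphism at every step}

The isomorphisms that we will construct act on all conjugating elements, not only on the simple ones. For $V\subset SSS(x)$ and $y\in V$, we write $V(y)=\{u\in G;\ y^u\in V\}$.

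\begin{definition}\label{D:iso}
Let $V,W\subset SSS(x)$ be invariant under $\tau^{\pm1}$. A {\bf Garside isomorphism} from $V$ to $W$ is a bijection $\Phi:V\to W$, together with bijections $\Phi_y:V(y)\to W(\Phi(y))$ for $y\in V$, such that:
\begin{enumerate}
\item $\Phi(y^u)=\Phi(y)^{\Phi_y(u)}$ and $\Phi_y(uv)=\Phi_y(u)\,\Phi_{y^u}(v)$, for $u\in V(y)$ and $v\in V(y^u)$.
\item $u\pre v$ if and only if $\Phi_y(u)\pre\Phi_y(v)$, for $u,v\in V(y)$.
\item $\Phi_y(y^m\Delta^k)=\Phi(y)^m\Delta^k$, for all $m,k\in\mathbb Z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:graph}
A Garside isomorphism from $V$ to $W$ induces an isomorphism of directed graphs $\Gamma(V)\to\Gamma(W)$. An arrow is minimal, black or grey if and only if its image is.
\end{lemma}

\begin{proof}
By Condition 3, $\Phi_y$ fixes $1$ and $\Delta$. By Condition 2, it then restricts to an order isomorphism between the simple elements of $V(y)$ and those of $W(\Phi(y))$. So it matches the arrows starting at $y$ with those starting at $\Phi(y)$, and the minimal ones with the minimal ones. It respects their endpoints by Condition 1. Finally, let $p$ and $q$ be the infimum and the supremum of the elements of $SSS(x)$. An arrow $s$ starting at $y$ is black if and only if $s\pre y\Delta^{-p}$, and grey if and only if $s\pre y^{-1}\Delta^q$. By Conditions 2 and 3, these are equivalent to $\Phi_y(s)\pre\Phi(y)\Delta^{-p}$ and to $\Phi_y(s)\pre\Phi(y)^{-1}\Delta^q$, respectively.
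\end{proof}

For $t\geq 0$, let us denote
$$
V_t=f_L^t(SSS(x)),\qquad\qquad W_t=f_R^t(SSS(x)).
$$

\begin{proposition}\label{P:steps}
For every $t\geq 0$ there is a Garside isomorphism from $V_t$ to $W_t$ such that $\Phi=f_R^t$ and $\Phi^{-1}=f_L^t$. If $y=x^g\in V_t$, it is given on conjugating elements by
\begin{equation}\label{E:Phi}
\Phi_y(u)=\rho^t(g)^{-1}\rho^t(gu).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega=\{g\in G;\ x^g\in SSS(x)\}$. This set is invariant under the maps $g\mapsto zg\Delta^j$ with $z\in Z(x)$, and it is sent to itself by $\lambda$ and $\rho$, by Corollary~\ref{C:infsup}. By Lemma~\ref{L:formulas}, the sets $\lambda^t(\Omega)$ and $\rho^t(\Omega)$ are also invariant under $g\mapsto zg\Delta^j$. Their images under $g\mapsto x^g$ are $V_t$ and $W_t$, by~(\ref{E:lift}). Hence $V_t$ and $W_t$ are invariant under $\tau^{\pm1}$. Moreover, since $x^g=x^h$ if and only if $g\in Z(x)h$, we have
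\begin{equation}\label{E:saturated}
\lambda^t(\Omega)=\{g\in G;\ x^g\in V_t\},\qquad\qquad \rho^t(\Omega)=\{g\in G;\ x^g\in W_t\}.
\end{equation}

Both sets are contained in $\Omega$, so we have maps
$$
\rho^t:\ \lambda^t(\Omega)\to\rho^t(\Omega),\qquad\qquad \lambda^t:\ \rho^t(\Omega)\to\lambda^t(\Omega).
$$
They are inverse to each other by Proposition~\ref{P:adjoint}. As both preserve $\pre$, they are isomorphisms of ordered sets. By~(\ref{E:lift}), it follows that $\Phi=f_R^t:V_t\to W_t$ is a bijection with inverse $f_L^t$.

Let $y=x^g\in V_t$, so that $\Phi(y)=x^{\rho^t(g)}$. The right hand side of~(\ref{E:Phi}) does not change if $g$ is replaced by $zg$ with $z\in Z(x)$, so $\Phi_y$ is well defined. By~(\ref{E:saturated}), it is the composition of three order isomorphisms
$$
V_t(y)\longrightarrow\lambda^t(\Omega)\longrightarrow\rho^t(\Omega)\longrightarrow W_t(\Phi(y)),
$$
namely left multiplication by $g$, the map $\rho^t$, and left multiplication by $\rho^t(g)^{-1}$. Hence $\Phi_y$ is a bijection satisfying Condition 2. Since $y^u=x^{gu}$, we have $\Phi(y^u)=x^{\rho^t(gu)}=\Phi(y)^{\Phi_y(u)}$ and
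$$
\Phi_y(u)\,\Phi_{y^u}(v)=\rho^t(g)^{-1}\rho^t(gu)\cdot\rho^t(gu)^{-1}\rho^t(guv)=\Phi_y(uv),
$$
which is Condition 1. Finally, $\rho^t(gy^m\Delta^k)=\rho^t(x^mg\Delta^k)=x^m\rho^t(g)\Delta^k=\rho^t(g)\Phi(y)^m\Delta^k$, which gives Condition 3.
\end{proof}

\subsection{Periodic points}

Let $V_\infty$ and $W_\infty$ be the sets of periodic points in $SSS(x)$ of $f_L$ and $f_R$, respectively.

\begin{proposition}\label{P:periodic}
There is an integer $T\geq 0$ such that each of the conditions $V_t=V_\infty$ and $W_t=W_\infty$ is equivalent to $t\geq T$. For $t\geq T$, the Garside isomorphism $\Phi=f_R^t:V_\infty\to W_\infty$ has the following properties:
\begin{enumerate}
\item $f_R(\Phi(f_L(y)))=\Phi(y)$ for every $y\in V_\infty$.
\item $\Phi_y(\pi_L(y))=\pi_R(\Phi(f_L(y)))$ for every $y\in V_\infty$.
\item $\Phi$ restricts to a bijection from $\{y\in SSS(x);\ \pi_L(y)=1\}$ to $\{w\in SSS(x);\ \pi_R(w)=1\}$.
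\end{enumerate}
\end{proposition}

\begin{proof}
The sets $V_0\supset V_1\supset\cdots$ are finite and contain $V_\infty$. If $V_t=V_{t+1}$, then $f_L$ permutes $V_t$, so $V_t=V_\infty$. Hence the chain decreases strictly until it reaches $V_\infty$, and is constant from then on. The same holds for the sets $W_t$. As $\#(V_t)=\#(W_t)$ for all $t$ by Proposition~\ref{P:steps}, the two chains become constant at the same index $T$.

Let $t\geq T$ and $y=x^g\in V_\infty$. By~(\ref{E:saturated}) we have $g\in\lambda^t(\Omega)$, so $\lambda^t\rho^t(g)=g$. Also by~(\ref{E:saturated}), and since $W_t=W_{t+1}$, the element $\rho^t(g)$ belongs to $\rho^{t+1}(\Omega)$, so it is fixed by $\rho^{t+1}\lambda^{t+1}$. Therefore
$$
\rho^t(g)=\rho^{t+1}\lambda\big(\lambda^t\rho^t(g)\big)=\rho^{t+1}\lambda(g).
$$
In other words, the element $h=\rho^t\lambda(g)$ satisfies $\rho(h)=\rho^t(g)$. As $x^h=\Phi(f_L(y))$, the first property follows from~(\ref{E:lift}). For the second one,
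$$
\Phi_y(\pi_L(y))=\rho^t(g)^{-1}\rho^t(\lambda(g))=\rho(h)^{-1}h=\pi_R(x^h).
$$

If $y\in SSS(x)$ and $\pi_L(y)=1$, then $f_L(y)=y$. So $y\in V_\infty$, and the second property gives $\pi_R(\Phi(y))=\Phi_y(1)=1$. Conversely, if $w\in SSS(x)$ and $\pi_R(w)=1$, then $w\in W_\infty$. Since $f_L$ permutes $V_\infty$, we can write $w=\Phi(f_L(y))$ with $y\in V_\infty$. The second property gives $\Phi_y(\pi_L(y))=1$, hence $\pi_L(y)=1$ and $w=\Phi(y)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:USG} and~\ref{T:steps}]
Let $p$ be the infimum of the elements of $SSS(x)$, and take $A=\{(0,1),(1,-p)\}$. Then $f_L=\cL$ and $f_R=\cR$ on $SSS(x)$, so $V_\infty=USS_L(x)$ and $W_\infty=USS_R(x)$. Theorem~\ref{T:steps} follows from Proposition~\ref{P:steps} and the first sentence of Proposition~\ref{P:periodic}. For $t\geq T$, Lemma~\ref{L:graph} gives an isomorphism from $\Gamma(V_\infty)=USG_L(x)$ to $\Gamma(W_\infty)=USG_R(x)^{op}$, which preserves minimal arrows and colours. The first property in Proposition~\ref{P:periodic} says that $\Phi\circ\cL\circ\Phi^{-1}=\cR^{-1}$ on $USS_R(x)$.
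\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sliding}]
Let $p$ and $q$ be the infimum and the supremum of the elements of $SSS(x)$, and take $A=\{(0,1),(1,-p),(-1,q)\}$. Then $\pi_L=\mathfrak p_L$ and $\pi_R=\mathfrak p_R$ on $SSS(x)$, and the previous proof applies to $\mathfrak s_L$, $\mathfrak s_R$ and the graphs $\Gamma(SC_L(x))$, $\Gamma(SC_R(x))$. Since rigid conjugates of $x$ lie in $SSS(x)$, the third property in Proposition~\ref{P:periodic} says that $\mathfrak s_R^t$, for $t\geq T$, is a bijection from the left rigid to the right rigid conjugates of $x$.
\end{proof}

\begin{remark}
For cycling and $t=1$, the right hand side of~{\rm(\ref{E:Phi})} is $\iota_R(y)\,u\,\iota_R(y^u)^{-1}$, the right transport of $u$. For general $t$ it is the $t$-th iterated right transport. So for a rigid braid of canonical length $r>1$, and $t$ a large multiple of $2r$, we recover the isomorphism of~{\rm\cite{GMG}}.
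\end{remark}

\subsection{Other summit sets}

Some invariants of conjugacy classes are defined by periodicity under several operations. They have the same symmetry.

\begin{corollary}\label{C:several}
Let $A_1,\ldots,A_n$ be finite nonempty subsets of $\mathbb Z^2$. Let $V$ (resp.\ $W$) be the set of elements of $SSS(x)$ which are periodic under each of the $n$ associated left (resp.\ right) operations. Then there is a Garside isomorphism from $V$ to $W$.
\end{corollary}

\begin{proof}
Let us indicate the dependence on $A$ by a subscript. By Lemma~\ref{L:formulas}, $\lambda_A\lambda_B=\lambda_{A+B}$ and $\rho_A\rho_B=\rho_{A+B}$, where $A+B=\{\alpha+\beta;\ \alpha\in A,\ \beta\in B\}$. Hence the $n$ left operations $f_1,\ldots,f_n$ commute on $SSS(x)$, and their composition is the left operation $f_L$ associated to $A=A_1+\cdots+A_n$. A common periodic point of the $f_i$ is then periodic under $f_L$. Conversely, a periodic point of $f_L$ belongs to $f_L^t(SSS(x))\subset f_i^t(SSS(x))$ for all $t$, so it is periodic under $f_i$. Thus $V=V_\infty$ for this set $A$. In the same way $W=W_\infty$, and Proposition~\ref{P:periodic} applies.
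\end{proof}

For instance, take the sets $\{(1,0),(0,k)\}$ for $p\leq k\leq q$, where $p$ and $q$ are the infimum and the supremum of the elements of $SSS(x)$. Then $V$ is the refined summit set $C^*(x)$ of Zheng~\cite{Zheng}, and $W$ is its right version.

\section{When cycling is surjective}\label{S:surjective}

In this section $x$ is any element of $G$, not necessarily in its super summit set. We take $p=\inf(x)$ and $A=\{(0,1),(1,-p)\}$, and we denote by $\phi$ the lattice automorphism $\phi(g)=xg\Delta^{-p}$. Thus
$$
1\pre\phi(1),\qquad\quad \lambda(g)=g\Delta\wedge\phi(g),\qquad\quad \lambda(1)=\iota_L(x).
$$
Recall that $f_L$ and $f_R$ coincide with $\cL$ and $\cR$ on elements of infimum $p$. Corollary~\ref{C:infsup}, used for all values of $p$, also gives the well known fact that cyclings do not decrease the infimum.

\subsection{Preimages under cycling}

The first result holds in every Garside group. The case $t=1$ of the equivalence between its first and last conditions is due to Maffre~\cite{Maffre}, see~\cite[Section 3]{GMG}.

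\begin{proposition}\label{P:same_inf}
For every $t\geq 1$, the following conditions are equivalent:
\begin{enumerate}
\item $\cL^t(y)=x$ for some $y$ with $\inf(y)=p$.
\item $f_L^t(f_R^t(x))=x$.
\item $\cL^t(\cR^t(x))=x$.
\end{enumerate}
\end{proposition}

\begin{proof}
None of the four operations involved decreases the infimum. So if a sequence of them starts and ends at elements of infimum $p$, all intermediate elements have infimum $p$, and along that sequence $f_L=\cL$ and $f_R=\cR$. This shows that Conditions 2 and 3 are equivalent, and that they imply Condition 1 with $y=\cR^t(x)$. It also shows that Condition 1 implies $x=f_L^t(y)$. In that case $f_L^tf_R^t(x)=f_L^tf_R^tf_L^t(y)=f_L^t(y)=x$, by Proposition~\ref{P:adjoint} and~(\ref{E:lift}).
\end{proof}

To prove surjectivity we distinguish the same two cases as~\cite{GMG}. The first one is~\cite[Proposition 3.1]{GMG}, whose proof we include in our notation. By~(\ref{E:infsup}), its hypothesis means that $\inf(x^a)<p$.

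\begin{proposition}{\rm\cite{GMG}}\label{P:case1}
If $a\not\pre\phi(a)$ for some atom $a$, then $\cL(x^{a\Delta^{-1}})=x$.
\end{proposition}

\begin{proof}
Since $1\pre\phi(1)\pre\phi(a)$ and $a$ is an atom, we have $a\wedge\phi(a)=1$. We also have $a\pre\Delta\pre\phi(a)\Delta$, so $\inf(x^a)=p-1$ by~(\ref{E:infsup}). Let $g=a\Delta^{-1}$. Then $x^g$ has infimum $p-1$ too, and
$$
g\,\iota_L(x^g)=g\Delta\wedge xg\Delta^{1-p}=a\wedge\phi(a)=1.
$$
Hence $\cL(x^g)=x^{g\,\iota_L(x^g)}=x$.
\end{proof}

\begin{proposition}\label{P:case2}
Suppose that $G$ is atom-complemented. If $a\pre\phi(a)$ for every atom $a$, then $\cL(\cR(x))=x$.
\end{proposition}

\begin{proof}
Let $s=\iota_L(x)=\lambda(1)$, and let $d$ be an lcm of atoms such that $s\wedge d=1$ and $s\vee d=\Delta$. We have $1\pre s\pre\phi(1)\pre\phi(d)$. Moreover, every atom $a\pre d$ satisfies $a\pre\phi(a)\pre\phi(d)$, so $d\pre\phi(d)$. Therefore $\Delta=s\vee d\pre\phi(d)$, which implies
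$$
1\pre d\wedge\phi(d)\Delta^{-1}=\lambda(d\Delta^{-1}).
$$
We also have $1\pre\lambda(1)$. By Proposition~\ref{P:adjoint}, these two inequalities give $\rho(1)\pre d\Delta^{-1}$ and $\rho(1)\pre 1$. Hence
$$
1\pre\lambda\rho(1)\pre\lambda(d\Delta^{-1})\wedge\lambda(1)\pre d\wedge s=1.
$$
So $\lambda\rho(1)=1$ and $f_L(f_R(x))=x$. The result follows from Proposition~\ref{P:same_inf}.
\end{proof}

\subsection{Atom-complemented structures}

Recall from~\cite{GMG} that $G$ is {\bf atom-friendly} (on the left) if $\Delta$ is the lcm of all atoms and, for every set $\mathcal B$ of atoms, the only atoms which are prefixes of the lcm of $\mathcal B$ are those in $\mathcal B$. The arguments in the next lemma belong to lattice theory; complements which are joins of atoms were studied by Bj\"orner~\cite{Bjorner}.

\begin{lemma}\label{L:examples}
Each of the following conditions implies that $G$ is atom-complemented:
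\begin{enumerate}
\item $G$ is atom-friendly.
\item Every simple element is an lcm of atoms.
\item The M\"obius function of the lattice of simple elements satisfies $\mu(1,\Delta)\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a simple element. In the first case, let $d$ be the lcm of the atoms which are not prefixes of $s$. No atom is a prefix of both $s$ and $d$, and every atom is a prefix of one of them. So $s\wedge d=1$ and $s\vee d=\Delta$.

In the second case, let $d$ be maximal among the simple elements with $s\wedge d=1$, and suppose that $e=s\vee d\neq\Delta$. As $\partial(d)$ is an lcm of atoms and is not a prefix of $d^{-1}e$, there is an atom $a\pre\partial(d)$ with $a\wedge d^{-1}e=1$. Then $da$ is simple and $da\wedge e=d$. Hence $s\wedge da=s\wedge e\wedge da=s\wedge d=1$, contradicting the maximality of $d$.

In the third case we use Crapo's complementation formula~\cite{Crapo}. It states that $\mu(1,\Delta)=\sum\mu(1,d)\,\mu(d',\Delta)$, where the sum runs over all pairs $d\pre d'$ of lattice complements of $s$. So $\mu(1,d)\neq0$ for some lattice complement $d$ of $s$. But $\mu(1,d)$ vanishes unless $d$ is an lcm of atoms~\cite{Rota}.
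\end{proof}

The dual structures~\cite{Bessis} satisfy the second condition. This is well known, and we recall the reason. Their lattice of simple elements is the interval between $1$ and a Coxeter element in a finite real reflection group. Here $u\leq w$ means that some shortest factorization of $w$ into reflections starts with a factorization of $u$, and the atoms are the reflections. The length of a shortest factorization $w=r_1\cdots r_k$ is the codimension of the fixed space $\mathrm{Fix}(w)$, see~\cite{Bessis}. Thus $\mathrm{Fix}(w)=\bigcap\mathrm{Fix}(r_i)$ for every such factorization. Each $r_i$ satisfies $r_i\leq w$, as it can be moved to the front by conjugating the preceding factors. If $u\leq w$ is the join of the $r_i$, then each $r_i$ starts a shortest factorization of $u$, so $\mathrm{Fix}(u)\subset\bigcap\mathrm{Fix}(r_i)=\mathrm{Fix}(w)$. Hence $u$ is at least as long as $w$, and $u=w$. The Birman-Ko-Lee structure is the case of the symmetric group.

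Propositions~\ref{P:case1} and~\ref{P:case2} solve the cycling problem in all these groups. One preimage of $x$ is found by conjugating by each atom and performing at most one right cycling, and its canonical length is at most $\ell(x)+2$. If there are $N$ atoms, a preimage under $\cL^t$ is then obtained by computing $O(tN)$ normal forms of elements of canonical length at most $\ell(x)+2t$. For the Birman-Ko-Lee structure of $B_n$ one has $N=\binom n2$ and normal forms are computed in polynomial time~\cite{BKL}, so this is polynomial in $n$, $t$ and the length of $x$.

\subsection{A structure for which cycling is not surjective}

The elements $a=\sigma_1$ and $b=\sigma_1\sigma_2$ of $B_3$ generate a monoid $P$ with presentation $\langle a,b\mid aba=b^2\rangle$. It is known that $P$ and $\Delta=b^3$ form a Garside structure on $B_3$, with atoms $a$ and $b$, see~\cite[Chapter IX]{DDGKM} and~\cite{Gobet}.

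\begin{proposition}\label{P:counterexample}
For this Garside structure, $x=b^2a$ is not in the image of $\cL$.
\end{proposition}

\begin{proof}
Applying the relation in all possible ways, one sees that the positive words representing $\Delta$ are $bbb$, $abab$ and $baba$, and that those representing $x$ are $bba$ and $abaa$. So the simple elements are $1$, $a$, $b$, $ab$, $ba$, $b^2$, $bab$ and $\Delta$. Also $\inf(x)=0$, both atoms are prefixes of $x$, and the simple suffixes of $x$ are $1$, $a$ and $ba$.

Suppose that $\cL(y)=x$, and let $s=\iota_L(y)$. Then $y=sxs^{-1}=sx\,\partial(s)\Delta^{-1}$, so $\inf(y)\geq-1$. On the other hand, $\inf(y)\leq\inf(x)=0$.

If $\inf(y)=-1$, then $s=\Delta\wedge y\Delta=s\,\big(\partial(s)\wedge x\,\partial(s)\big)$, so $\partial(s)\wedge x\,\partial(s)=1$. Since every atom is a prefix of $x$, this forces $\partial(s)=1$. But an initial factor is never equal to $\Delta$, by the maximality of the infimum.

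If $\inf(y)=0$, then $\cL(\cR(x))=x$ by Proposition~\ref{P:same_inf}. But $\iota_R(x)=ba$, so $\cR(x)=bab$. This element is its own left initial factor, hence $\cL(\cR(x))=bab\neq x$.
\end{proof}

Notice that this structure satisfies the second requirement in the definition of an atom-friendly group, as it has just two atoms. It only fails the first one, since $a\vee b=b^2\neq\Delta$.

\begin{proof}[Proof of Theorem~\ref{T:surjective}]
If $G$ is atom-complemented, every element has a preimage under $\cL$, given either by Proposition~\ref{P:case1} or by Proposition~\ref{P:case2}. The structures listed in the statement are atom-complemented by Lemma~\ref{L:examples} and the paragraph following it. The last claim is Proposition~\ref{P:counterexample}.
\end{proof}

\end{document}
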